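\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\D{\mathbb D}
\def\RP{\mathbb{RP}}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cG{\mathcal G}
\def\m{\mathfrak m}
\def\fa{\mathfrak a}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bv{\mathbf v}
\def\t{\theta}
\def\e{\varepsilon}
\def\0{\underline 0}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{frontmatter}

\title{Equivalence of the Hypersurfaces in the Canonical Pencil of a Complex Singularity}
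\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon(X,\0)\to(\C,0)$ be a holomorphic germ and let $X_\t$ be the inverse image of the real line with angle $\t$. Cisneros-Molina, Seade and Snoussi proved that the $X_\t$ are all homeomorphic, and asked whether they are analytically equivalent. We answer this question for every irreducible $X$ and every non-constant $f$: they are so if and only if $Df=f$ for a holomorphic vector field $D$ on $X$ vanishing at $\0$. Otherwise each $X_\t$ is $C^\infty$-equivalent to only finitely many others. For isolated singularities in $\C^2$, and in $\C^n$ under an indecomposability hypothesis which cannot be dropped, two members are $C^\infty$-equivalent only if they are holomorphically or antiholomorphically equivalent. The $X_\t$ are always equivalent by subanalytic, arc-analytic homeomorphisms, which are bi-H\"older, but no H\"older exponent works for all $f$, even on $\C^2$. In particular they need not be bi-Lipschitz equivalent.
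\end{abstract}

\end{frontmatter}

\section*{Introduction}

Milnor's fibration theorem \cite{Mi} says that the sets on which a holomorphic germ has constant argument all have the same topology. This article is about how much more than their topology they share.

Let $(X,\0)\subset(\C^n,\0)$ be a reduced analytic germ and let $f\colon(X,\0)\to(\C,0)$ be a non-constant holomorphic germ. We fix an extension of $f$ to $(\C^n,\0)$, also called $f$, and we put $V=X\cap f^{-1}(0)$. The real lines $\cL_\t=\R e^{i\t}$ define the \emph{canonical pencil}
\begin{equation}\label{pencil}
X_\t=X\cap f^{-1}(\cL_\t)=\{x\in X\mid \im(e^{-i\t}f(x))=0\},\qquad \t\in\R/\pi\mathbb Z .
\end{equation}
Its members are the fibres of the projection $\tilde X\to\RP^1$, where $\tilde X\subset X\times\RP^1$ is the real blow-up of $(\re f,\im f)$.

Cisneros-Molina, Seade and Snoussi \cite[Theorems 1 and 5]{CSS} proved that this projection is a topological fibre bundle, so that the $X_\t$ are all homeomorphic. They asked whether the $X_\t$ are analytically equivalent. The later work on the pencil known to us, such as \cite{CSS2,CM,CM2}, concerns the fibrations of real analytic maps and leaves this question aside. The hypersurfaces \eqref{pencil} are also basic examples of singular Levi-flat hypersurfaces, and normal forms for these under \emph{holomorphic} changes of coordinates are given in \cite{BG,CL,FP}. The difficulty here is that a real analytic equivalence need not respect the complex structure, nor the space $X$, nor the axis $V$.

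We sharpen the theorem of \cite{CSS} and answer the question in four steps, given by Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}. (See Section~\ref{S1} for the terminology.) The first improves the homeomorphisms, with no hypothesis on $X$ or $f$.

\begin{Thm}[\bf Arc-analytic Decomposition]\label{T1}
There are germs of homeomorphisms $h_\t$ of $(\C^n,\0)$, $|\t|\le2\pi$, with
$$h_0=\mathrm{id},\qquad h_\t(X)=X,\qquad f\circ h_\t=e^{i\t}f,$$
such that $(\t,x)\mapsto(\t,h_\t(x))$ and its inverse are subanalytic and arc-analytic. Hence, near $\{\0\}\times\RP^1$, the bundle $\tilde X\to\RP^1$ has subanalytic, arc-analytic local trivialisations, and the $X_\t$ are all bi-$\alpha$-H\"older homeomorphic for some $\alpha>0$.
\end{Thm}

The second answers the question of \cite{CSS}. The singularities of $X$ and of $f$ are arbitrary.

\begin{Thm}[\bf Analytic Equivalence Theorem]\label{T2}
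Let $(X,\0)$ be irreducible. The following are equivalent:
\begin{enumerate}[\bf i)]
\item Some member of the pencil is $C^\infty$-equivalent to infinitely many members.
\item All the members are real analytically equivalent.
\item All the members are equivalent by holomorphic automorphisms of $(X,\0)$, and $\tilde X\to\RP^1$ is real analytically locally trivial near $\{\0\}\times\RP^1$.
\item There is a holomorphic vector field $D$, tangent to $X$ and vanishing at $\0$, such that $Df=f$ on $X$.
\end{enumerate}
\end{Thm}

If $X=\C^n$ and $f$ has an isolated critical point, then iv) means that $f$ is quasi-homogeneous in suitable coordinates \cite{Sa}. Thus for $x^4+y^5+x^2y^3$ the pencil contains uncountably many $C^\infty$ types. Irreducibility is needed (Remark~\ref{reducible}).

When iv) fails, one wants to know exactly which members are equivalent. Write $\bar f(z)=\overline{f(\bar z)}$, let $J(f)$ be the Jacobian ideal, and let $\Omega_E$ be the module of K\"ahler differentials of the Tjurina algebra $E=\cO_{\C^n,\0}/(f,J(f))$. It is the cokernel of the Hessian matrix of $f$ over $E$.

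\begin{Thm}[\bf Classification Theorem]\label{T3}
Let $f\colon(\C^n,\0)\to(\C,0)$ have an isolated critical point, and assume that the $E$-module $\Omega_E$ is indecomposable. The following are equivalent:
\begin{enumerate}[\bf i)]
\item $X_\t$ and $X_{\t'}$ are $C^\infty$-equivalent.
\item A holomorphic or antiholomorphic automorphism of $(\C^n,\0)$ carries $X_\t$ onto $X_{\t'}$.
\item $e^{-i\t'}f$ is right equivalent to $h(e^{-i\t}f)$ or to $h(e^{i\t}\bar f)$, for some real polynomial $h$ with $h(0)=0$ and $h'(0)\ne0$.
\end{enumerate}
\end{Thm}

The hypothesis holds if the initial form of $f$ has degree at least $3$ and is not a direct sum (Lemma~\ref{indec}). Without it the implication i) $\Rightarrow$ ii) is false (Example~\ref{mixed}). For plane curves no hypothesis is needed:

\begin{Cor}\label{C}
Let $f\colon(\C^2,\0)\to(\C,0)$ have an isolated critical point and not be quasi-homogeneous. Let $\Gamma$ be the group of maps $\sigma(t)=ct$, respectively $\sigma(t)=c\bar t$, such that $\sigma\circ f=f\circ\varphi$ for a holomorphic, respectively antiholomorphic, automorphism $\varphi$ of $(\C^2,\0)$. Then $\Gamma$ is a finite subgroup of $O(2)$. Two members $X_\t$ and $X_{\t'}$ are $C^\infty$-equivalent, or analytically equivalent, if and only if $\cL_{\t'}\in\Gamma\cdot\cL_\t$.
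\end{Cor}

Finally, the metric conclusion of Theorem~\ref{T1} cannot be improved in general.

\begin{Thm}\label{T4}
Let $0<\alpha\le1$, and take integers $N\ge2/\alpha$ and $a\ge5N^4$. The germ
$$f(x,y)=2y^3-3x^ay^2+x^{3a+1}$$
has an isolated critical point at $\0\in\C^2$, and $X_0$ is not bi-$\alpha$-H\"older homeomorphic to any other member of its pencil. In particular it is neither bi-Lipschitz nor $C^1$-equivalent to any other member.
\end{Thm}

Theorem~\ref{T1} is a short application of the trivialisation theorem of Parusi\'nski and P\u aunescu \cite{PP}, with $f$ used as a coordinate as in \cite{BPR}. The proofs of Theorems \ref{T2} and \ref{T3} start from the complexification of $X_\t$, a standard tool for Levi-flat hypersurfaces. Theorem~\ref{T3} is in the spirit of the Mather--Yau theorem \cite{MY} and of the cancellation theorem of Hauser and M\"uller \cite{HM}, but it deals with a fibre product instead of a product. The Jordan blocks of multiplication by $f$ were used to study Tjurina algebras of Thom--Sebastiani sums in \cite{Al}. The idea of extracting metric invariants from the values of $f$ on its polar curve is due to Henry and Parusi\'nski \cite{HP}.

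We do not determine the finite equivalence classes outside the range of Theorem~\ref{T3} and Corollary~\ref{C}, and we do not characterise the pencils which are bi-Lipschitz trivial.

\section{Preliminaries}\label{S1}

This section fixes the terminology and states the known results that we use.

\subsection{Equivalences of germs}

Two set germs at $\0\in\C^n=\R^{2n}$ are \emph{$C^k$-equivalent}, or \emph{analytically equivalent}, if a germ of $C^k$, or real analytic, diffeomorphism of $(\R^{2n},\0)$ carries one onto the other. A map is \emph{arc-analytic} if its composition with every real analytic arc is analytic. A homeomorphism between set germs at $\0$ is \emph{bi-$\alpha$-H\"older} if it and its inverse are $\alpha$-H\"older for the Euclidean distance. It need not extend to the ambient space.

\begin{theorem}[{\cite[Ch.~VI, Thm.~3.5]{Ma}}]\label{malgrange}
Let $Y$ be a real analytic set germ. The Taylor series of a $C^\infty$ function vanishing on $Y$ lies in the ideal of formal series generated by the analytic germs vanishing on $Y$.
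\end{theorem}

We also use that two finite generating families of a module over a local ring, with the same number of elements, differ by an invertible matrix.

\subsection{Zariski equisingularity}

The following is \cite[Thm.~3.3]{PP}, in the version for functions given in that article, where one coordinate is left fixed (compare \cite{BPR}).

\begin{theorem}\label{pp}
For $1\le j\le n$ let $P_j(s,u,x_1,\dots,x_j)$ be a monic polynomial in $x_j$, whose other coefficients are holomorphic germs vanishing for $u=x_1=\dots=x_{j-1}=0$. Put $P_0=1$. Assume that for some $q$ and all $j$, the discriminant of $(P_j)_{red}$ divides $u^qP_{j-1}$. Then there is a germ of homeomorphism of $(\C^{n+2},\0)$,
$$(s,u,x)\mapsto(s,u,\Psi(s,u,x)),\qquad\Psi(0,u,x)=x,\quad\Psi(s,0,\0)=\0,$$
subanalytic and arc-analytic together with its inverse, which carries $\{Q(0,u,x)=0\}$ onto $\{Q(s,u,x)=0\}$ for every factor $Q$ of $P_n$.
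\end{theorem}

\subsection{The Milnor algebra}\label{milnoralg}

Let $f\colon(\C^n,\0)\to(\C,0)$ have an isolated critical point. Let $A=\cO_{\C^n,\0}/J(f)$ and let $t\in\m_A^2$ be the class of $f$, so that $E=A/tA$. One knows that:
\begin{itemize}
\item $t=0$ if and only if $f$ is quasi-homogeneous in suitable coordinates \cite{Sa};
\item $t^n=0$ \cite{BS};
\item two such germs on $(\C^n,\0)$ are right equivalent if and only if their pairs $(A,t)$ are isomorphic (\cite{Sch}, see also \cite[Ch.~I, Thm.~2.28]{GLS}).
\end{itemize}
Notice that $dt=0$ in $\Omega_A$, so every derivation of $A$ kills $t$. Since $\Der(A)$ is the Lie algebra of the algebraic group $\Aut(A)$, \emph{the orbit of $t$ under $\Aut(A)$ is finite}.

A derivation $D$ of a local Artinian $\C$-algebra takes its values in the maximal ideal. Indeed, if $a^k=0\ne a^{k-1}$ then $ka^{k-1}Da=0$, so $Da$ is not a unit.

\section{The arc-analytic decomposition}

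\begin{proof}[Proof of Theorem~\ref{T1}]
Let $p_1,\dots,p_m$ be non-zero generators of the ideal of $X$. After a linear change of $x$, the germ $(u-f(x))\prod p_j(x)$ is a unit times a Weierstrass polynomial $P_n(u,x)$ in $x_n$. Divide the discriminant of $(P_n)_{red}$ by the largest possible power of $u$. The quotient does not vanish identically on $u=0$. So, after a linear change of $x_1,\dots,x_{n-1}$, it is a unit times a Weierstrass polynomial $P_{n-1}$ in $x_{n-1}$, possibly equal to $1$. Continue in this way. The last discriminant depends on $u$ alone, so it is a unit times a power of $u$.

Replacing $u$ by $e^su$ changes powers of $u$ only by units. Hence the polynomials $P_j(e^su,x_1,\dots,x_j)$ satisfy the hypotheses of Theorem~\ref{pp}. For small $s$, the resulting homeomorphism carries $\{u=f(x)\}$ onto $\{e^su=f(x)\}$, preserves $\C\times X$, and does not move $u$. Therefore
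$$g_s(x)=\Psi(s,f(x),x)$$
is a homeomorphism with $g_s(X)=X$ and $f\circ g_s=e^sf$. The map $(s,x)\mapsto(s,g_s(x))$ and its inverse are subanalytic and arc-analytic. Take for $h_\t$ the $k$-th iterate of $g_{i\t/k}$, with $k$ large and fixed.

The maps $(x,\t)\mapsto(h_\t(x),\cL_{\t_0+\t})$, $x\in X_{\t_0}$, trivialise $\tilde X$. The H\"older bound follows from the \L ojasiewicz inequality for continuous subanalytic maps on compact sets.
\end{proof}

\section{The analytic equivalence theorem}

In this section $X$ is irreducible. We identify complex valued real analytic germs on $\C^n$ with elements of $\C\{z,w\}$, by putting $w=\bar z$.

\subsection{The complexified pencil}

Let $p=(p_1,\dots,p_m)$ generate the ideal of $X$, and let $\bar X$ be the conjugate germ. For $\lambda\in\C^*$ set
$$G_\lambda=\bigl(p(z),\ \bar p(w),\ f(z)-\lambda\bar f(w)\bigr),\qquad\cO_Z=\C\{z,w\}/(G_\lambda).$$
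The ring $\cO_{X\times\bar X}$ is flat over $\cO_X$, and $f-\lambda\bar f$ induces a non-zero element of the domain $\cO_{\bar X}$. Hence \emph{$\cO_Z$ is flat over $\cO_X$}, and likewise over $\cO_{\bar X}$.

\begin{lemma}\label{complexif}
For $\lambda=e^{2i\t}$, the ideal of real analytic germs vanishing on $X_\t$ is $(G_\lambda)$.
\end{lemma}

\begin{proof}
Clearly $G_\lambda$ vanishes on $X_\t$. Let $X^\circ=X\setminus(V\cup\Sing X)$, on which $f$ is a submersion near $\0$. Let $\sigma(t)=\lambda\bar t$ be the reflection in $\cL_\t$. The part of $Z$ in $X^\circ\times\bar X^\circ$ is reduced and smooth. It is
$$Z^\circ=\{(z_0,\bar z_1)\mid z_0,z_1\in X^\circ,\ f(z_0)=\sigma(f(z_1))\}.$$
Its real points, those with $z_0=z_1$, form the fixed set of an antiholomorphic involution.

Let $H\in\C\{z,w\}$ vanish on $X_\t$. Choose $\e\gg\eta>0$ so that $H$ is defined on $\B_\e\times\B_\e$ and vanishes on $X_\t\cap\B_\e$, and so that $f$ makes
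$$W=X^\circ\cap\operatorname{int}\B_\e\cap f^{-1}(\operatorname{int}\D_\eta\setminus\{0\})$$
a fibre bundle over the punctured disc \cite{Le}. Take $(z_0,\bar z_1)\in Z^\circ$ very close to the origin. As $X$ is irreducible, $z_0$ and $z_1$ are joined by a path $\gamma$ in $W$. The path $f\circ\gamma$ is homotopic, with fixed ends, to a circular arc run at constant speed. By homotopy lifting we may assume that it is such an arc. Its ends are exchanged by $\sigma$, so $f(\gamma(s))=\sigma(f(\gamma(1-s)))$ for all $s\in[0,1]$. Thus
$$s\mapsto\bigl(\gamma(s),\overline{\gamma(1-s)}\bigr)$$
is a path in $Z^\circ$ from $(z_0,\bar z_1)$ which reaches a real point at $s=1/2$. Near that point $H$ vanishes on $Z^\circ$, and by analytic continuation $H(z_0,\bar z_1)=0$.

Choose $c\in\cO_X\setminus\{0\}$ vanishing on $V\cup\Sing X$. By the Nullstellensatz, a power of $c(z)\bar c(w)$ kills $H$ in $\cO_Z$. By flatness $c(z)$ and $\bar c(w)$ are not zero divisors there. So $H\in(G_\lambda)$.
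\end{proof}

Together with Theorem~\ref{malgrange} this gives:

\begin{lemma}\label{formal}
The Taylor series of a $C^\infty$-equivalence between $X_\t$ and $X_{\t'}$ is an automorphism of $\C[[z,w]]$ which commutes with conjugation and carries $(G_{e^{2i\t'}})$ onto $(G_{e^{2i\t}})$.
\end{lemma}

\subsection{Proof of Theorem~\ref{T2}}

If iv) holds, the complex flow $\varphi_s$ of $D$ is defined, as a germ at $\0$, for all $s\in\C$. It preserves $X$, and $f\circ\varphi_s=e^sf$ on $X$. The maps $\varphi_{i\t}$ give iii). The implications iii) $\Rightarrow$ ii) $\Rightarrow$ i) are clear.

Assume i) for the member $X_\t$, and put $\lambda=e^{2i\t}$. By Lemma~\ref{formal}, infinitely many $G_{\lambda'}$ are obtained from $G_\lambda$ by a formal change of coordinates and an invertible matrix. On $k$-jets these operations form an algebraic group action, so the orbit of the $k$-jet of $G_\lambda$ is smooth and locally closed. The $k$-jets of the $G_{\lambda'}$ run along an affine line, or are constant. A locally closed set which contains infinitely many points of a line meets it in an open subset. Hence $(0,0,\bar f)$ is tangent to the orbit at the $k$-jet of $G_\lambda$.

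This holds for every $k$. By Krull's intersection theorem there is a holomorphic vector field $\xi=\xi'+\xi''$, vanishing at the origin, with $\xi'$ in the $z$-directions and $\xi''$ in the $w$-directions, such that
$$\xi'(p)=0,\qquad\xi''(\bar p)=0,\qquad\xi'(f)-\lambda\xi''(\bar f)=\bar f\qquad\text{in }\cO_Z .$$
Let $D_1,\dots,D_r$ generate the holomorphic vector fields tangent to $X$. They generate the kernel of the Jacobian matrix of $p$ over $\cO_X$, hence also over $\cO_Z$, by flatness. The same applies to $\bar X$. So, after changing $\xi$ modulo $(G_\lambda)$, we have
$$\xi'=\sum a_j(z,w)D_j,\qquad\xi''=\sum b_j(z,w)\bar D_j,$$
and still $\xi$ vanishes at the origin. For some germ $u$ we then have
\begin{equation}\label{euler}
\sum a_jD_jf-\lambda\sum b_j\bar D_j\bar f=\bar f+u\,(f-\lambda\bar f)\qquad\text{on }X\times\bar X .
\end{equation}
If some $D_jf$ is a unit, then $D=(f/D_jf)D_j$ satisfies iv). Otherwise all $D_jf$ vanish at $\0$. Restricting \eqref{euler} to $w=0$, and then to $z=0$, we get
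$$\xi'(z,0)f=u(z,0)f\ \text{ on }X,\qquad-\lambda\,\xi''(0,w)\bar f=(1-\lambda u(0,w))\bar f\ \text{ on }\bar X.$$
One of $u$ and $1-\lambda u$ is a unit. Dividing by it, and conjugating in the second case, we obtain iv). \qed

\begin{remark}\label{reducible}
Theorem~\ref{T2} fails for the reducible curve $X=\{y(y-x^2)(y-ix^2-x^3)=0\}$ with $f=x$. Put $x=e^{i\t}s$. For small $s\in\R$, the $\R$-linear map of the $y$-plane sending $e^{2i\t}$ to $1$ and $e^{2i\t}(i+e^{i\t}s)$ to $i$ depends analytically on $s$. It takes $X_\t$ to the fixed set $\{y(y-s^2)(y-is^2)=0\}$, so ii) holds. A field as in iv) would equal $x\partial_x+yb\,\partial_y$ on $X$, with $b=2$ on the second branch and $b=2+x/(i+x)$ on the third. These two values must agree modulo $x^2$, so iv) fails.
\end{remark}

\section{The classification theorem}

Now $X=\C^n$ and $f$ has an isolated critical point. In Theorem~\ref{T3} the implications iii) $\Rightarrow$ ii) $\Rightarrow$ i) are clear, and all three statements hold if $f$ is quasi-homogeneous. So we assume i), and that $f$ is not quasi-homogeneous. We rename $e^{-i\t}f$ and $e^{-i\t'}f$ as $f$ and $f'$. Objects attached to $f'$ carry a prime.

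\subsection{The singular subspace}

Let $A$ and $B$ be the Milnor algebras of $f(z)$ and $\bar f(w)$, and let $E$ and $\bar E$ be their Tjurina algebras. Write $t$ for the class of $f$ in $A$ and of $\bar f$ in $B$. Let $e\ge2$ be least with $t^e=0$, and put $R=\C[t]/(t^e)$. The Tjurina algebra of $f(z)-\bar f(w)$ is
$$T=A\otimes_RB,\qquad\text{and}\qquad T/tT=E\otimes_\C\bar E,\qquad T/\m_BT=E .$$
By Lemma~\ref{formal} there is an isomorphism $\psi\colon T'\to T$ commuting with conjugation. Since $dt=0$ in $\Omega_A$ and in $\Omega_B$, we have
$$\Omega_T=\Omega_1\oplus\Omega_2,\qquad\Omega_1=\Omega_A\otimes_AT,\quad\Omega_2=\Omega_B\otimes_BT,$$
and every derivation of $T$ kills $t$. Modulo $\m_T$, this is the decomposition $K_A\oplus K_B$ of the cotangent space of $T$, where $K_A=\m_A/\m_A^2$ and $K_B=\m_B/\m_B^2$.

\begin{lemma}\label{retract}
There is an $R$-linear map $\rho\colon B\to R$ with $\rho(1)=1$ and $\rho(\m_B)\subset tR$. The same holds for $A$.
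\end{lemma}

\begin{proof}
By Nakayama's lemma $1,t,\dots,t^{e-1}$ are linearly independent modulo $t^{e-1}\m_B$. Take a linear form $\mu$ on $B$ with $\mu(t^{e-1})=1$, vanishing on $t^{e-1}\m_B$ and on $t^j$ for $j<e-1$. Put $\rho(b)=\sum_{j=0}^{e-1}\mu(t^{e-1-j}b)\,t^j$.
\end{proof}

So $R$ is a direct summand of $A$ and of $B$. It follows that $A$ and $B$ embed in $T$, with $A\cap B=R$.

\begin{lemma}\label{linear}
The map $\psi$ carries the pair $(K_{A'},K_{B'})$ to $(K_A,K_B)$ or to $(K_B,K_A)$.
\end{lemma}

\begin{proof}
A $T$-linear map $\Omega_1\to\Omega_2$, tensored with $E=T/\m_BT$, becomes a map $\Omega_E\to K_B\otimes_\C E$. Its components are derivations of $E$, which take values in $\m_E$. So the map vanishes modulo $\m_T$. The same holds for maps $\Omega_2\to\Omega_1$.

Use $\psi$ to identify $\Omega_{T'}$ with $\Omega_T$, and consider the projection onto $\Omega_1'$ along $\Omega_2'$. Modulo $\m_T$ it is therefore a direct sum $\pi_A\oplus\pi_B$ of idempotents of $K_A$ and $K_B$. The idempotent $\pi_A$ is induced by an endomorphism of $\Omega_1\otimes_TE=\Omega_E$. This module is indecomposable and of finite length, so by Fitting's lemma the endomorphism is nilpotent or invertible. Thus $\pi_A$ is $0$ or $1$, and so is $\pi_B$. As $K_{A'}$ and $K_{B'}$ are both non-zero, exactly one of them is $1$.
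\end{proof}

In the second case we compose the equivalence with complex conjugation, which replaces $f'$ by $\bar f'$. So \emph{we assume the first case}. We shall prove that $f'$ is then right equivalent to $h(f)$, with $h$ as in iii).

\begin{lemma}\label{axis}
One has $\psi(t')T=tT$. The composition $\phi_0\colon A'\to T\to E$ induces an isomorphism $E'\cong E$. For $a\in A'$, the class of $\psi(a)$ in $E\otimes\bar E$ is congruent to $\phi_0(a)\otimes1$ modulo $\m_E\otimes\m_{\bar E}$. The corresponding statements hold for $B'$.
\end{lemma}

\begin{proof}
The map $\phi_0$ is onto, as it is onto on cotangent spaces. The projections $\Omega_1'\to\Omega_1$ and $\Omega_1\to\Omega_1'$ are onto by Nakayama's lemma, hence bijective by comparing lengths. Tensoring with $E$, the natural map $\Omega_{A'}\otimes_{A'}E\to\Omega_E$ is an isomorphism. That is, every derivation from $A'$ to an $E$-module factors through $\phi_0$.

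Let $\phi\colon A'\to E\otimes\bar E$ be induced by $\psi$. We claim that
\begin{equation}\label{expD}
\phi=\exp(D)\circ\phi_0\qquad\text{for some }D\in\Der(E)\otimes\m_{\bar E}.
\end{equation}
This holds modulo $\m_{\bar E}$ with $D=0$. If it holds modulo $\m_{\bar E}^k$, the difference of the two sides is a derivation $A'\to E\otimes\m_{\bar E}^k/\m_{\bar E}^{k+1}$. It factors through $\phi_0$, so adding to $D$ an element of $\Der(E)\otimes\m_{\bar E}^k$ makes \eqref{expD} hold modulo $\m_{\bar E}^{k+1}$. This proves the claim.

Derivations of $E$ take values in $\m_E$, so \eqref{expD} gives the stated congruence. The same congruence for $B'$ shows that $\m_{B'}$ maps to zero in $E$. As $t'\in\m_{B'}$, we get $\phi_0(t')=0$, and then $\phi(t')=0$ by \eqref{expD}. So $\psi(t')\in tT$, and $\phi_0$ induces a surjection $E'\to E$. Applying the same argument to $\psi^{-1}$ finishes the proof.
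\end{proof}

\subsection{Separation of the variables}

Let $\Lambda=\C[[z,w,t]]$, with maximal ideal $\m$, and put
$$\ba=(f-t,\partial_1f,\dots,\partial_nf),\qquad\bb=(\bar f-t,\partial_1\bar f,\dots,\partial_n\bar f),\qquad\bv=(\ba,\bb).$$
Then $A=\C[[z,t]]/(\ba)$, $B=\C[[w,t]]/(\bb)$ and $T=\Lambda/(\bv)$.

The $n+1$ components of $\ba(z,0)$ generate the Tjurina ideal minimally. Indeed, a relation with a unit coefficient on $f$ would give $t=0$ in $A$. A relation with a unit coefficient on some $\partial_jf$ would give a vector field preserving $(f)$, hence a derivation of $E$ taking a unit value.

Let $\cG$ be the group of operators $\gamma=M\Phi$ on $\Lambda^{2n+2}$, where $M\equiv1\bmod\m$ is a matrix and $\Phi$ is an automorphism of $\Lambda$ with
$$\Phi(z_j)-z_j,\ \Phi(w_j)-w_j\in\m^2+(t),\qquad\Phi(t)-t\in t\m .$$
If $t$ is given weight $2$ and $z,w$ weight $1$, then $\gamma-1$ raises the weight. So the logarithm is a bijection from $\cG$ onto the set of operators
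\begin{equation}\label{lie}
L=\xi'\cdot\partial_z+\xi''\cdot\partial_w+\tau\partial_t+N,
\end{equation}
where $\xi',\xi''$ have entries in $\m^2+(t)$, $\tau\in t\m$, and the matrix $N$ has entries in $\m$.

Call $\gamma$ \emph{separated} if $\Phi$ preserves $\C[[z,t]]$ and $\C[[w,t]]$, and $M$ is block diagonal with its two blocks over these two rings. Then $\Phi(t)\in\C[[t]]$. Call a vector $(\ba',\bb')$ separated if $\ba'$ has entries in $\C[[z,t]]$ and $\bb'$ in $\C[[w,t]]$.

\begin{lemma}\label{start}
There are presentations $A'=\C[[z,t]]/(\ba')$ and $B'=\C[[w,t]]/(\bb')$, in which $t$ represents $t'/c$ for a constant $c\neq0$, such that $\bv'=(\ba',\bb')\equiv\bv\bmod t$. Moreover $\psi$ is induced by an automorphism $\Phi$ with $\bv=\gamma\bv'$ for some $\gamma=M\Phi\in\cG$.
\end{lemma}

\begin{proof}
By Lemma~\ref{axis}, $\psi(t')\in ct(1+\m_T)$ for some $c\ne0$. Choose $z_j'\in A'$ with $\phi_0(z_j')=z_j$. These elements generate $A'$. Send $z_j$ to $z_j'$ and $t$ to $t'/c$. Since $A'$ is a complete intersection, the kernel has $n+1$ generators $\ba'$. Modulo $t$ they generate the Tjurina ideal of $f$. After multiplying by an invertible matrix we have $\ba'\equiv\ba\bmod t$. Do the same for $B'$.

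By Lemma~\ref{axis}, $\psi$ lifts to an automorphism $\Phi$ with $\Phi(t)\in t(1+\m)$ and with $\Phi(z_j)-z_j$ and $\Phi(w_j)-w_j$ in $(z)(w)+(t)$. Write $\Phi(\bv')=M_1\bv$. On $w=t=0$ both $\Phi(\bv')$ and $\bv$ equal $(\ba(z,0),0)$. By minimality, the first $n+1$ columns of $M_1(0)$ are those of the identity matrix. Setting $z=t=0$ gives the other columns. Take $M=M_1^{-1}$.
\end{proof}

\begin{proposition}\label{separate}
Let $\bv'\in\cG\bv$ be separated, with $\bv'\equiv\bv\bmod t$. Then there is a separated $\gamma_0\in\cG$ with $\gamma_0\bv'\equiv\bv\bmod t^e$.
\end{proposition}

\begin{proof}
For $1\le k<e$ and $j\ge0$ put
$$\fa=t^k\m^j+(t^{k+1}),\qquad\fa^+=t^k\m^{j+1}+(t^{k+1}).$$
Both ideals are $\cG$-invariant, and the operators $\gamma-1$ and \eqref{lie} send vectors with entries in $\fa$ to vectors with entries in $\fa^+$. Suppose that $\delta=\bv'-\bv=(\delta_1,\delta_2)$ has entries in $\fa$. We shall move it into $\fa^+$ by a separated operator.

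Write $\bv'=\gamma\bv$ and $L=\log\gamma$, with blocks $N_{11},N_{12},N_{21},N_{22}$ of $N$. The logarithmic series gives $L\bv\equiv\delta\bmod\fa^+$, that is,
\begin{align}
\xi'\cdot\partial_z\ba+\tau\partial_t\ba+N_{11}\ba+N_{12}\bb&\equiv\delta_1(z,t),\label{b1}\\
\xi''\cdot\partial_w\bb+\tau\partial_t\bb+N_{21}\ba+N_{22}\bb&\equiv\delta_2(w,t).\label{b2}
\end{align}
Apply the map $\C[[w,t]]\to B\to R$ of Lemma~\ref{retract} to the coefficients of the powers of $z$. This gives a $\C[[z,t]]$-linear map
$$\rho_w\colon\Lambda\to\C[[z,t]]/(t^e)$$
which kills $(\bb)$ and is congruent modulo $t$ to restriction to $w=0$. So it respects $\m$, $\m^2+(t)$, $t\m$ and $\fa^+$. Define $\rho_z$ in the same way; the two maps commute. As $t^e\in\fa^+$, we may represent their values by polynomials in $t$ of degree less than $e$.

Since $\partial_t(\bar f-t)=-1$ and $\partial_j\bar f\in(\bb)$, the first row of \eqref{b2} expresses $\tau$, modulo $\fa^+$, as the sum of an element of $\C[[w,t]]$, an element of $(\bb)$ and an element of $\m\cdot(\ba)$. Hence
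$$\rho_w(\tau)\equiv\tau_0(t)\quad\bmod\ \m\cdot(\ba)+\fa^+$$
for some function $\tau_0$ of $t$ alone, the congruence holding in $\C[[z,t]]$. Applying $\rho_z$ shows that we may take $\tau_0=\rho_z\rho_w(\tau)\in(t^2)$. Now apply $\rho_w$ to \eqref{b1}. We obtain
$$\rho_w(\xi')\cdot\partial_z\ba+\tau_0\partial_t\ba+N_1\ba\equiv\delta_1\quad\bmod\fa^+,$$
where $N_1$ is a matrix over $\C[[z,t]]$ vanishing at the origin. Symmetrically,
$$\rho_z(\xi'')\cdot\partial_w\bb+\tau_0\partial_t\bb+N_2\bb\equiv\delta_2\quad\bmod\fa^+,$$
\emph{with the same} $\tau_0$. These data define an operator $L_0$ of the form \eqref{lie} such that $\exp L_0$ is separated and $L_0\bv\equiv\delta$. Then $\exp(L_0)\bv\equiv\bv'$, so $\exp(-L_0)\bv'\equiv\bv\bmod\fa^+$.

Repeat this until $j$ is so large that $(z)^j\subset(\ba)$ and $(w)^j\subset(\bb)$. Then $\delta_1\in t(\ba)+(t^{k+1})$ and $\delta_2\in t(\bb)+(t^{k+1})$, so a separated matrix gives $\bv'\equiv\bv\bmod t^{k+1}$. This is the case $(k+1,0)$. We reach $k=e$ after finitely many steps.
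\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

Apply Proposition~\ref{separate} to the vector of Lemma~\ref{start}. Since $f'$ is a constant multiple of $f$ or of $\bar f$, we have $e'=e$, so $t^e$ lies in each of the ideals $(\ba)$, $(\ba')$, $(\bb)$, $(\bb')$. Therefore $\gamma_0$ induces isomorphisms $A'\to A$ and $B'\to B$. Both send $t'$ to $h(t)$, for one polynomial $h$ of degree less than $e$ with $h(0)=0$ and $h'(0)=c\neq0$. Together they give an isomorphism $\psi_0\colon T'\to T$.

It remains to see that $h$ is real. The automorphism $\psi\psi_0^{-1}$ of $T$ comes from $\cG$, so it acts trivially on $\m_T/\m_T^2$. It is thus the exponential of a derivation, and it fixes $t$. Hence $\psi(t')=h(t)$. Now $\psi$ commutes with conjugation, $t$ and $t'$ are self-conjugate, and $1,t,\dots,t^{e-1}$ are linearly independent in $T$. So $h$ has real coefficients.

Finally $J(h(f))=J(f)$, and $(A',t')\cong(A,h(t))$. By Scherk's theorem (Section~\ref{milnoralg}), $f'$ is right equivalent to $h(f)$. This is iii). \qed

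\subsection{The indecomposability hypothesis}

A form is a \emph{direct sum} if, in some linear coordinates, it is a sum of two forms, possibly zero, in complementary non-empty sets of variables. The argument for i) below follows Harrison's treatment of such sums \cite{Ha}.

\begin{lemma}\label{indec}
The module $\Omega_E$ is indecomposable in each of these cases:
\begin{enumerate}[i)]
\item the initial form of $f$ has degree $d\ge3$ and is not a direct sum;
\item $n=2$ and $f$ is not quasi-homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the Hessian matrix, and suppose that $\Omega_E$ decomposes.

i) A non-trivial idempotent gives matrices with $PH=HQ$ over $E$, where $P(0)$ is an idempotent other than $0$ and $1$. Let $\pi$ be the transpose of $P(0)$, and let $F$ be the symmetric $d$-linear form of the initial form. The Tjurina ideal has order $d-1$, so the terms of degree $d-2$ give
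$$F(\pi v_1,v_2,v_3,\dots)=F(v_1,Q(0)v_2,v_3,\dots).$$
The left side is symmetric in $v_2,v_3,\dots$ and the right side in $v_1,v_3,\dots$, so both are symmetric in all the arguments. Then $F(v_1,v_2,\dots)=0$ when $\pi v_1=v_1$ and $\pi v_2=0$, and the initial form is a direct sum.

ii) Here $\Omega_E=E/I_1\oplus E/I_2$. The ideals are non-zero, because no derivation of $E$ takes a unit value. They are principal, because there are only two relations. So $PHQ$ is diagonal for some invertible $P$ and $Q$. Let $P_j$ be the rows of $P$ and $Q_j$ the columns of $Q$. The two off-diagonal entries say that second order operators with symbols $P_1Q_2$ and $P_2Q_1$ send $f$ into $(f,J(f))$.

One of these symbols, or else their sum, is non-degenerate at $\0$. In characteristic coordinates for it we get $f_{xy}\in(f,f_x,f_y)$. Let $a$ and $b$ be the orders of $f(x,0)$ and $f(0,y)$. Suppose that $f$ has monomials outside the ideal $(x^a,y^b)$, and let $x^ky^l$ be one of least degree. Then $k,l\ge1$, and no proper divisor of $x^ky^l$ occurs in $f$. So $x^{k-1}y^{l-1}$ occurs in $f_{xy}$ but in no element of $(f,f_x,f_y)$, a contradiction. Hence $f\in(x^a,y^b)$, and $a,b$ are finite because the critical point is isolated. So $f=u_1x^a+u_2y^b$ with units $u_1,u_2$, and $f$ is quasi-homogeneous.
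\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Theorem~\ref{T3} applies, by Lemma~\ref{indec}. Here $t^2=0$, so by Scherk's theorem we may take $h$ linear in iii). Then iii) says exactly that some $\sigma\in\Gamma$ carries $\cL_\t$ to $\cL_{\t'}$. If multiplication by $c$ is in $\Gamma$, then $ct$ is in the finite orbit of $t\ne0$ under $\Aut(A)$. So $\Gamma$ is finite, and therefore it lies in $O(2)$.
\end{proof}

\begin{example}\label{mixed}
Let $q(z_1,z_2,z_3)$ define a smooth plane cubic with non-real $j$-invariant. Let $p=z_4^4+z_5^5+z_4^2z_5^3$, which is not quasi-homogeneous, and let $f=q+p$. If $\kappa^3=-e^{-2i\t}$, then
$$(z_1,\dots,z_5)\mapsto(\kappa z_1,\kappa z_2,\kappa z_3,\bar z_4,\bar z_5)$$
carries $X_\t$ onto $X_{-\t}$.

No antiholomorphic automorphism does so. It would preserve $V$, which is the only complex hypersurface germ at $\0$ in either set, and the tangent cone $\{q=0\}$ of $V$ is not isomorphic to its conjugate.

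A holomorphic equivalence would give a map $\psi$ with $\psi(A')=A$ and $\psi(B')=B$. Then $\psi(t')$ lies in $A\cap B=\C[t]/(t^2)$ and is self-conjugate. So an automorphism of $A$ would multiply the class of $f$ by an element of $\R^*e^{-2i\t}$. This is possible for only finitely many $\t$. For all other $\t$, statement i) of Theorem~\ref{T3} holds with $\t'=-\t$, and ii) fails.
\end{example}

\section{A pencil which is not H\"older trivial}

Let $f=2y^3-3x^ay^2+x^{3a+1}$ be as in Theorem~\ref{T4}. Since $f_y=6y(y-x^a)$, the critical values of the cubic $f(x,\cdot)$ are
$$v_1(x)=x^{3a+1},\qquad v_2(x)=-x^{3a}(1-x).$$
Neither is constant, so $\0$ is an isolated critical point. The roots of $f(x,y)=t$ satisfy
\begin{equation}\label{roots}
|y|\le C(|x|^a+|t|^{1/3}).
\end{equation}
Here and below $C$ depends only on $a$, and all points are close to $\0$.

For $x\ne0$ put $d_\t(x)=\max_j\dist(v_j(x),\cL_\t)/|v_j(x)|$. Modulo $\pi$ we have
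$$\arg v_1-\arg v_2=\arg x+o(1),\qquad\arg v_2=3a\arg x+o(1).$$
So if $d_\t$ tends to $0$ along a sequence $x\to0$, then $\t=0$ modulo $\pi$. That is, \emph{$d_\t$ is bounded away from zero when $\t\ne0$}.

\subsection{Connectedness at two scales}

We say that $Y$ is \emph{$(s,s')$-connected at} $p\in Y$ if $Y\cap\B(p,s)$ lies in one connected component of $Y\cap\B(p,s')$. This property persists if $s$ decreases or $s'$ increases.

\begin{lemma}\label{scales}
There is $K$, depending only on $a$, such that for $p=(x_0,y_0)\in X_\t$ and $s>0$:
\begin{enumerate}[i)]
\item if $|y_0|\ge K(|x_0|^a+s)$, then $X_\t$ is $(s,Ks)$-connected at $p$;
\item if $K(|x_0|^a+|y_0|)\le s\le s'\le|x_0|\,d_\t(x_0)/K$, then $X_\t$ is not $(s,s')$-connected at $p$;
\item if $\t=0$ and $\|p-(r,0)\|\le s$, where $r>0$ and $r^a\le s\le r$, then $X_0$ is $(s,Ks)$-connected at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
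i) On the polydisc of radius $|y_0|/2$ about $p$, the ratio $|x|^a/|y|$ is as small as we wish, for $K$ large. There $f=2g^3$, where $g$ is holomorphic and $|g-y|/|y_0|$ is small. By Cauchy's estimates, on $\B(p,|y_0|/4)$ the differential of $\Theta=(x,g)$ is within $1/2$ of the identity. Hence
$$\Theta(\B(p,s))\subset\B(\Theta(p),2s)\subset\Theta(\B(p,4s)).$$
In the middle ball, $X_\t$ corresponds to $\{g^3\in\cL_\t\}$. As $s$ is small compared with $|g(p)|$, this is a single real hyperplane section, which is connected.

ii) Let $U$ be the disc $|x-x_0|\le s'$. Each $v_l(U)$ lies in the closed disc $\Delta_l$ with centre $v_l(x_0)$ and radius $Cs'|v_l(x_0)|/|x_0|$. For $K$ large these two discs are disjoint, and one of them, say $\Delta_j$, misses $\cL_\t$. Call the other $\Delta_k$. Choose a direction $\nu$ which points weakly away from $\cL_\t$ and from a line separating the discs, as seen from $\Delta_j$. Then
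$$\Omega=\C\setminus(\Delta_j+\R_{\ge0}\,\nu)$$
is simply connected and contains $\cL_\t$ and $\Delta_k$.

Over $U\times\Omega$, the map $(x,y)\mapsto(x,f(x,y))$ is a triple covering, branched only along the graph of $v_k$. The complement of this graph has cyclic fundamental group, generated by a meridian, which acts as a transposition. So the inverse image of $U\times\Omega$ has two components, each mapping onto $U\times\Omega$. Each contains a point $(x_0,y)$ of $V$, and by \eqref{roots} these points lie in $\B(p,s)$. As $X_\t\cap\B(p,s')$ lies in the inverse image, ii) follows.

iii) Let $(x,y)\in X_0\cap\B(p,s)$. Then $t=f(x,y)$ is real and $|t|\le Cs^3$. Move $(x,t)$ linearly to $(r,0)$, and follow the root $y$ continuously. By \eqref{roots} this gives a path in $X_0\cap\B(p,Cs)$ ending at a root of $f(r,\cdot)$. This real cubic has critical values $v_1(r)>0>v_2(r)$, so its three roots are real. The real segment joining them lies in $X_0\cap\B(p,Cs)$.
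\end{proof}

\subsection{Proof of Theorem~\ref{T4}}

Suppose that $\varphi\colon(X_0,\0)\to(X_\t,\0)$ is bi-$\alpha$-H\"older, with $\t\ne0$. Since $N\ge2/\alpha$, near $\0$ we have
$$\|p-q\|^N\le\|\varphi(p)-\varphi(q)\|\le\|p-q\|^{1/N}.$$
So if one of the two sets is $(s,s')$-connected at a point, the other is $(s^N,s'^{\,1/N})$-connected at the corresponding point.

For small $r>0$ let $x_0=r+ir^{2N^2}$, and choose $p=(x_0,y_0)\in V$. Then $y_0=O(r^a)$ and
$$d_0(x_0)\ge|\sin((3a+1)\arg x_0)|\ge r^{2N^2-1}.$$
Write $\varphi(p)=p'=(x',y')$, so that $r^N\le\|p'\|\le(2r)^{1/N}$.

By Lemma~\ref{scales} ii), $X_0$ is not $(r^{4N^4},r^{3N^2})$-connected at $p$. Hence $X_\t$ is not $(r^{4N^3},r^{3N^3})$-connected at $p'$. By Lemma~\ref{scales} i) this forces
$$|y'|<K(|x'|^a+r^{4N^3})=O(r^{4N^3}),$$
because $|x'|^a=O(r^{5N^3})$. In particular $|x'|\ge r^N/2$. Since $d_\t$ is bounded away from zero, Lemma~\ref{scales} ii) shows that $X_\t$ is not $(r^{2N^3},r^{3N/2})$-connected at $p'$.

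On the other hand, Lemma~\ref{scales} iii) with $s=2r^{2N^2}$ shows that $X_0$ is $(r^{2N^2},r^{3N^2/2})$-connected at $p$. So $X_\t$ is $(r^{2N^3},r^{3N/2})$-connected at $p'$. This contradiction proves the theorem. \qed

\end{document}
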